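\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cyc}{\sum_{\rm cyc}}

\begin{document}

\begin{center}
{\bf\LARGE Admissible gauge groups of $N=8$ supergravity\\[.5ex] in three dimensions}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the embedding tensor constraints of $D=3$, $N=8$ supergravity with scalar manifold $SO(8,n)/(SO(8)\times SO(n))$ in two situations, for all $n$ and without assuming a ground state. First, we find all gaugings whose gauge group acts completely reducibly in the vector representation, and hence all semisimple gaugings. Second, we find all embedding tensors whose symmetric part has rank at least five, and all those of rank four away from a self-dual limit. In the non-reductive theories of the second class, supersymmetry confines the matter to a short list of representations, among them spherical harmonics and oscillator representations.
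\end{abstract}

\bigskip

In three dimensions the vector fields of a gauged supergravity enter through a Chern-Simons term. They add no degrees of freedom, so the gauge group cannot be read off from the field content. For the $N=8$ theories of \cite{MS}, with $n\ge1$ matter multiplets and global symmetry $SO(8,n)$, Nicolai and Samtleben \cite{NS} constructed the gauged Lagrangian, reduced its supersymmetry to a projection condition on the embedding tensor, and gave several solutions. De Wit, Herger and Samtleben \cite{dWHS} obtained the weaker condition which is necessary as well as sufficient. It leaves a four-form $\phi$ and a symmetric matrix $S$ of $SO(8,n)$, subject to quadratic constraints. Further solutions have come from Kaluza-Klein theory \cite{NSKK,HMS,SS}. The most systematic list known to us is that of Deger, Eloy and Samtleben \cite{DES}, who classified the gaugings with $n\le8$ that have an $N=(8,0)$ AdS$_3$ vacuum.

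In this article $n$ is arbitrary and no vacuum is assumed. Our first result is that a gauge group which acts completely reducibly on $\R^{8,n}$, in particular any semisimple or compact one, is locally one of
\begin{align}
&H_+\times H_-\,,\quad\mbox{with $H_\pm$ from table~1 and signatures adding up to $(8,n)$}\,,\label{R1}\\
&SO(8,\C)\,,\quad GL(4,\C)\,,\quad Sp(4,\C)\times SL(2,\C)\,,\quad Spin(7,\C)\,,\quad\mbox{with $n=8$}\,,\label{R2}\\
&\mbox{a product of factors }SO(4),\ SO(3,1),\ SO(2,2),\ SO(4,\C)\,,\label{R3}
\end{align}
where the factors in (\ref{R3}) act on mutually orthogonal subspaces. All these groups occur, and we determine all their embedding tensors.

Our second result needs no assumption on the gauge group. It determines every gauging with $r={\rm rank}\,S\ge5$, and every gauging with $r=4$ apart from a self-dual limit. Besides (\ref{R1}) and (\ref{R2}) one finds nilpotent extensions of real forms of
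\begin{equation}
SO(r)\quad(4\le r\le8)\,,\qquad GL(3)\,,\qquad GL(4)\,,\qquad Sp(4)\times SL(2)\,,\qquad Spin(7)\,.
\label{R4}
\end{equation}
Their possible matter representations are listed in (\ref{list}), and all remaining couplings in (a)--(d) below it. The cases that stay open are described at the end.

We rely on two published classifications, those of orthogonal triple systems \cite{EKO,Eld} and of simple 3-Lie algebras \cite{Ling}. Both are stated where they are used. The decomposition by which we treat nilpotent $S$ is modelled on the double extensions of \cite{MR,FO}.

\paragraph{The embedding tensor:}
Let $V=\R^{8,n}$, with a metric $\ip{\cdot}{\cdot}$ that has eight positive directions. We identify forms with multivectors, and bivectors with operators through $(x\wedge y)z=\ip xz y-\ip yz x$. The omitted arguments of a form are its last ones, so that $\ip{\phi(x,y)z}{t}=\phi(x,y,z,t)$. A dot denotes the action of an operator on tensors as a derivation. A subspace is called null if the metric vanishes identically on it.

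The embedding tensor is a symmetric map $\Theta:\Lambda^2V\to\mathfrak{so}(V)$, whose image is the gauge algebra $\mfg$. It defines a supersymmetric Lagrangian if and only if it is $\mfg$-invariant and has no Weyl tensor component \cite{dWHS}. That is,
\begin{align}
&\Theta(x,y)=\phi(x,y)+Sx\wedge y+x\wedge Sy\,,\label{lin}\\
&[\Theta(x,y),S]=0\,,\qquad \Theta(x,y)\cdot\phi=0\,.\label{quad}
\end{align}
The Lagrangian is given in section~2 of \cite{DES}, in whose notation $S_{MN}=\theta_{MN}+\frac12\theta\,\eta_{MN}$. The criterion of \cite{NS} is the special case $S\propto{\bf 1}$.

The first equation in (\ref{quad}) says that $\ip{\Theta(x,y)z}{Sz}=0$ for all $x,y,z$. By the symmetry of $\Theta$ this is equivalent to
\[
\Theta(z,Sz)=\phi(z,Sz)+z\wedge S^2z=0\,.
\]
Applying this operator to $z$ shows that every non-null vector is an eigenvector of $S^2$. Hence $S^2$ is a scalar and $\phi(z,Sz)=0$. After polarization, the first constraint is therefore equivalent to
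\begin{equation}
S^2=\kappa\,{\bf 1}\,,\qquad \phi(Sx,y,z,t)=\phi(x,Sy,z,t)\,.
\label{S2}
\end{equation}
For $N=(8,0)$ vacua the resulting two eigenvalues of $S$ appear in \cite{DES}. By (\ref{S2}) the product $\Theta(x,y)z$ is trilinear over the algebra $\R[S]$, and
\begin{equation}
\Theta(x,y)z=\phi(x,y)z+\beta(x,z)y-\beta(y,z)x\,,\qquad
\beta(x,y)=\ip{Sx}{y}+\ip xy S\,,
\label{beta}
\end{equation}
where $\beta$ is bilinear over $\R[S]$.

\paragraph{Group theory and triple systems:}
By a triple system we mean a real or complex space $W$ with a metric $b$ and a four-form $\psi$ such that
\begin{equation}
T(x,y)\cdot\psi=0\,,\qquad\mbox{where}\quad T(x,y)=\psi(x,y)+x\wedge y\,.
\label{T}
\end{equation}
On $W$ all identifications are made with $b$. The operators $T(x,y)$ span a Lie algebra $\mfh$, with group $H$.

These are Okubo's orthogonal triple systems \cite{Oku} with nondegenerate form. They are classified over any field of characteristic zero in \cite[Theorem 4.3]{EKO}; see \cite[Proposition 4.4 and Theorem 4.7]{Eld} for the present formulation. There are six types, which parallel the superconformal algebras of \cite{FL}. Table~1 gives their real forms. Only the type $D(\alpha)$ has a parameter other than the scale of $b$. In this case $\psi$ is a nonzero multiple of the volume form, and $T$ has eigenvalues $1\pm\alpha$ on the two halves of $\Lambda^2W$. The number $\alpha$ is imaginary in Lorentzian signature and real otherwise. We assign $\alpha=0$ to the orthogonal type in dimension four.

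\begin{table}[ht]
\centering
\begin{tabular}{llll}
type & $H$ & signature & \\ \hline
orthogonal & $SO(p,q)$ & $(p,q)$ & $\psi=0$, $\ p+q\ge0$\\
unitary & $U(p,q)$ & $(2p,2q)$ & $m=p+q\ge3$\\
 & $GL(m,\R)$ & $(m,m)$ & $m\ge3$\\
symplectic & $Sp(p,q)\times SU(2)$ & $(4p,4q)$ & $m=p+q\ge2$\\
 & $Sp(2m,\R)\times SL(2,\R)$ & $(2m,2m)$ & $m\ge2$\\
$D(\alpha)$ & $SO(p,q)$ & $(p,q)$ & $p+q=4$, $\ \alpha^2\ne0,1$\\
 & $SU(2)$, $\ SL(2,\R)$ & $(4,0)$, $\ (2,2)$ & $\alpha^2=1$\\
$G_2$ & $G_2$, $\ G_{2(2)}$ & $(7,0)$, $\ (4,3)$ &\\
$Spin(7)$ & $Spin(7)$, $\ Spin(4,3)$ & $(8,0)$, $\ (4,4)$ &\\ \hline
\end{tabular}
\caption{The real triple systems. Every signature may also be reversed.}
\end{table}

We shall need $T$ in terms of weights. Let $\dim W\ge4$, exclude $\alpha^2=1$, and complexify. The weights of $W$ have multiplicity one, and we normalize the weight vectors by $b(e_\mu,e_{-\mu})=1$. The invariant tensor $T\in{\rm Sym}^2\mfh$ defines a Weyl invariant scalar product on weights, with $(\lambda,\mu)=\lambda(T(e_{-\mu},e_\mu))$. For nonzero weights $\mu$ and $\nu\ne\pm\mu$ of $W$, equation (\ref{T}) gives
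\[
(\mu,\mu)=1\,,\qquad(\mu,\nu)=\psi(e_{-\nu},e_\nu,e_\mu,e_{-\mu})\,.
\]
If $\mu+\nu$ is not a root, then $T(e_\mu,e_\nu)=0$, and so $(\mu,\nu)=-1$. The nonzero weights and their products are therefore
\begin{equation}
\begin{array}{lll}
\mbox{orthogonal:}&\pm\epsilon_i\,,&(\epsilon_i,\epsilon_j)=\delta_{ij}\,,\\
\mbox{unitary:}&\pm\epsilon_i\,,&(\epsilon_i,\epsilon_j)=2\delta_{ij}-1\,,\\
\mbox{symplectic:}&\pm\delta\pm\epsilon_i\,,&(\epsilon_i,\epsilon_j)=2\delta_{ij}\,,\quad(\delta,\delta)=-1\,,\\
D(\alpha):&\pm\delta_+\pm\delta_-\,,&(\delta_\pm,\delta_\pm)=\frac12(1\pm\alpha)\,.
\end{array}
\label{wts}
\end{equation}
Weights of different simple factors are orthogonal. For $G_2$ and $Spin(7)$ the product is positive definite, since $\mfh$ is simple. In the unitary case we write $e_{\pm i}$ for the weight vectors, and the independent components of $\psi$ are
\begin{equation}
\psi(e_{-j},e_i,e_{-l},e_k)=\delta_{ij}\delta_{kl}-\delta_{il}\delta_{kj}\,.
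\label{psiU}
\end{equation}

\paragraph{Reductive gauge groups:}
We go through the possibilities for $\kappa$ in (\ref{S2}).

If $\kappa=g^2/4>0$, then $V$ is the orthogonal sum of the eigenspaces $V_\pm$ on which $S=\pm g/2$. By (\ref{S2}) the form $\phi$ has no mixed components, so $\Theta(V_+,V_-)=0$. The second constraint in (\ref{quad}) then says precisely that
\begin{equation}
\Theta=g\,(T_+-T_-)\,,
\label{two}
\end{equation}
where $T_\pm$ are triple systems on $V_\pm$ with the induced metrics. This gives (\ref{R1}).

If $\kappa=-g^2/4<0$, then $\R[S]=\C$ with $S=ig/2$. By (\ref{beta}), the second constraint says that $(V,\beta)$ is a complex triple system with $T=\Theta$. Conversely, every complex triple system gives a solution with $\ip xy=\frac2g\,{\rm Im}\,\beta(x,y)$. This metric has split signature, so $n=8$ and $\dim_\C V=8$. The four types that exist in this dimension give (\ref{R2}). In both (\ref{R1}) and (\ref{R2}) the action on $V$ is completely reducible.

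If $\kappa=0$ and $S\ne0$, the action is never completely reducible. An invariant complement of $\ker S$ would contain a vector $x$ with $\ip{Sx}{x}\ne0$, for which $\beta(x,x)$ is invertible. It would then contain every vector $\Theta(x,y)x=\beta(x,x)y-\beta(y,x)x$, and would span $V$ together with $Sx$. But its dimension is ${\rm rank}\,S\le\frac12\dim V$.

Finally, if $S=0$, then (\ref{quad}) says that $[x,y,z]=\phi(x,y)z$ is a metric 3-Lie algebra, as is well known \cite{BHRSS}. Its ideals are the $\mfg$-submodules. Suppose that $V$ is the sum of a trivial module and nontrivial irreducible modules $V_i$. Brackets involving two different summands vanish. Hence each $V_i=[V_i,V_i,V_i]$ is simple and orthogonal to the other summands. By Ling's theorem \cite{Ling}, there is exactly one simple finite-dimensional complex 3-Lie algebra, and it has dimension four. Thus either $\dim V_i=4$ and $\phi|_{V_i}$ is a volume form, or $V_i=\C^4$ and the metric and $\phi$ are the real parts of a complex metric and volume form. Conversely, all such sums solve (\ref{quad}). This gives (\ref{R3}), with an independent real or complex coupling constant for each factor, and proves the first result.

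In particular, the solutions of the criterion of \cite{NS} with nonzero trace are those of (\ref{two}) with a single summand. Their gauge groups are
\[
SO(8,n)\,,\quad U(4,\tfrac n2)\,,\quad Sp(2,\tfrac n4)\times SU(2)\,,\quad GL(8,\R)\,,\quad Sp(8,\R)\times SL(2,\R)\,,
\]
the last two for $n=8$. By (\ref{wts}), $T$ has eigenvalues $4$ and $-2m$ on the two factors of the symplectic type. This reproduces the ratio of coupling constants $-2/(2+\frac n4)$ found in \cite{NS}. The group $SO(3,1)$, which was discarded there, is admissible. Its Chern-Simons term uses the imaginary part of the complex Killing form, as in the complex gaugings of \cite{FNS}. The family (\ref{R1}) contains the gauge groups of \cite{DES}, and also, for example, $G_{2(2)}\times G_{2(2)}$ for $n=6$ and $Spin(4,3)\times U(2,k)$ for $n=4+2k$.

\paragraph{Non-reductive gauge groups:}
From now on $S^2=0$ and $r={\rm rank}\,S>0$. The space $W=V/\ker S$ carries the metric $b(x,y)=\ip{Sx}{y}$. The space $U=\ker S/{\rm im}\,S$ carries a metric of signature $(8-r,n-r)$. We choose a splitting
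\begin{equation}
V=W\oplus U\oplus SW\,,
\label{split}
\end{equation}
with $W$ null and orthogonal to $U$, and we let $x,y,z,t\in W$ and $u,v,w\in U$. By (\ref{S2}), the independent components of $\phi$ are
\begin{align*}
&\phi(Sx,y,z,t)=\psi(x,y,z,t)\,,&&\phi(x,y,z,t)=\tau(x,y,z,t)\,,\\
&\phi(x,y,z,u)=\ip{\xi(x,y,z)}{u}\,,&&\phi(x,y,u,v)=\ip{\rho(x,y)u}{v}\,,\\
&\phi(x,u,v,w)=f_x(u,v,w)\,,&&\phi|_U=F\,.
\end{align*}
An element $X\in\mathfrak{so}(V)$ commuting with $S$ acts as $Xz=Az+Cz+SEz$ and $Xu=Bu-SC^{T}u$. Here $A,E\in\mathfrak{so}(W)$, $B\in\mathfrak{so}(U)$ and $C:W\to U$. With $T$ as in (\ref{T}), the nonzero generators (\ref{lin}) have the components
\[
\begin{array}{l|cccc}
&A&B&Cz&b(Ez,t)\\ \hline
\Theta(x,y)&T(x,y)&\rho(x,y)&\xi(x,y,z)&\tau(x,y,z,t)\\
\Theta(x,u)&0&f_x(u)&C_{x,u}z\equiv\rho(z,x)u+b(z,x)u&\ip{\xi(x,z,t)}{u}\\
\Theta(u,v)&0&F(u,v)&f_z(u)v&\ip{\rho(z,t)u}{v}\\
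\Theta(Sx,y)&0&0&0&b(T(x,y)z,t)
\end{array}
\]
The components of $X\cdot\phi=0$ with an argument in $SW$ read $A\cdot\psi=0$. They say that $(W,b,\psi)$ is a triple system. The other components are
\begin{align}
B\cdot F&=0\,,\label{Q1}\\
((A,B)\cdot f)_x&=F(Cx)\,,\label{Q2}\\
((A,B)\cdot\rho)(x,y)&=f_x(Cy)-f_y(Cx)\,,\label{Q3}\\
(A,B)\cdot\xi&=dC\,,\label{Q4}\\
A\cdot\tau+E\cdot\psi&=\xi\wedge C\,.\label{Q5}
\end{align}
In (\ref{Q5}) the values of $\xi$ and $C$ are contracted with the metric of $U$, and in (\ref{Q4})
\[
dC(x,y,z)=\cyc\rho(x,y)Cz-C\,\psi(x,y)z\,.
\]
Cyclic sums always run over $x,y,z$. The gauging is consistent if and only if $W$ is a triple system and (\ref{Q1})--(\ref{Q5}) hold for each generator.

We can now state the second result in full. Assume that $r\ge5$, or that $r=4$ and $\alpha^2\ne1$. Then, for a suitable splitting (\ref{split}), $\rho=\pi\circ T$ for an orthogonal representation $\pi$ of $\mfh$ on $U$. The complexification of $\pi$ is a direct sum of modules from the list
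\begin{equation}
\begin{array}{ll}
\mbox{orthogonal:}&\mbox{harmonic polynomials ${\cal H}_k$ of degree $k\ge0$ on $W$},\\
\mbox{unitary ($m=3,4$):}&\mbox{${\cal P}_k$ and its dual ${\cal P}_k^*$, $\ k\ge0$},\\
\mbox{symplectic ($m=2$):}&\mbox{the doublet $(1,2)$ of $Sp(4)\times SL(2)$},\\
D(\alpha):&\mbox{$(d_+,d_-)$ with $(1+\alpha)d_+=\pm(1-\alpha)d_-$},\\
G_2,\ Spin(7):&\mbox{none}.
\end{array}
\label{list}
\end{equation}
Here $d_\pm$ are dimensions, and ${\cal P}_k$ consists of the homogeneous polynomials of degree $k$ in $z_1,\dots,z_m$, with $\rho(e_{-j},e_i)=2z_i\partial_j+\delta_{ij}$.

Conversely, every such $\pi$ of signature $(8-r,n-r)$ defines a gauging with $f=F=\xi=\tau=0$. The only further couplings are the following. They are all consistent, and (a) may be combined with (b) or (c).
\begin{itemize}
\item[(a)] For $r=4$, $\tau$ is any multiple of the volume form.
\item[(b)] For the orthogonal type, let $I\subset U$ be a null space of singlets. Take bivectors $\sigma_i\in\Lambda^2I$ and equivariant maps $v_i:W\to U$, and write $\ip{v_i(x)}{v_j(y)}=G_{ij}\,b(x,y)$. Then
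\[
f_x=\sum_i\sigma_i\wedge v_i(x)\,,\qquad F=-\tfrac12\sum_{i,j}G_{ij}\,\sigma_i\wedge\sigma_j\,.
\]
\item[(c)] For the type $D(-\frac13)$ with definite $b$, let $I\subset U$ be a null copy of the four-dimensional real module $(2,1)+(2,1)$. Then $f$ is any equivariant map from $W$ to $\Lambda^2I\wedge U_{(4,2)}$, where $U_{(4,2)}$ is the isotypic part of type $(4,2)$. The form $F\in\Lambda^4I$ is fixed by $b(x,x)F(u)=f_x(u)\cdot f_x$.
\item[(d)] For the unitary type with $m=3$, put $\Omega_\pm=e_{\pm1}\wedge e_{\pm2}\wedge e_{\pm3}$. Then
\[
\xi=\Omega_+\,u_++\Omega_-\,u_-\,,\qquad\tau=-\tfrac12\ip{u_+}{u_-}\,\psi\,,
\]
where $u_+$ and $u_-$ are any vectors of type ${\cal P}_0$ and ${\cal P}_0^*$ for which $\xi$ is real.
\end{itemize}
We identify $\alpha$ with $-\alpha$ by exchanging the two halves of $\Lambda^2W$. In all these solutions the kernel of $\mfg\to\mfh$ consists of nilpotent operators. The $G_2$ type cannot occur, since $U\ne0$ for $r=7$, and the $Spin(7)$ type requires $n=8$. This gives (\ref{R4}).

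The $S^3$ reduction of chiral six-dimensional supergravity \cite{HMS,SS} is the orthogonal type with $r=4$ and neutral $U$. The harmonics ${\cal H}_k$ also appear in the Kaluza-Klein theory of \cite{NSKK}, which has $S=0$, and in the representation theory of simple $n$-Lie algebras \cite{Dzh}.

The proof occupies the next three paragraphs.

\paragraph{Admissible representations:}
For $\Theta(t,u)$, equation (\ref{Q4}) reads $f_t(u)\xi=dC_{t,u}$. The left side is orthogonal to $u$. Contracting with $u$ and polarizing, we obtain
\begin{equation}
\tfrac12\cyc\{\rho(x,y),\rho(z,t)\}=\psi(x,y,z,t)\,{\bf 1}\,.
\label{Pf}
\end{equation}
We first solve (\ref{Pf}) for $\rho=\pi\circ T$, where $\pi$ is a complex representation of $\mfh$.

For such $\rho$, equation (\ref{Pf}) is equivalent to $dC_{t,u}=0$ for all $t,u$. To see this, use
\[
[T(x,y),T(z,t)]=T(T(x,y)z,t)+T(z,T(x,y)t)\,.
\]
The antisymmetry of this commutator gives $\cyc T(z,\psi(x,y)t)=-T(\psi(x,y)z,t)$. Its cyclic sum is therefore
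\[
\tfrac12\cyc[T(x,y),T(z,t)]=T(\psi(x,y)z,t)-\cyc b(z,t)\,T(x,y)\,.
\]
Thus the commutators in $dC_{t,u}$ cancel the terms linear in $\rho$. What remains is the difference of the two sides of (\ref{Pf}), applied to $u$.

Let $v$ be a highest weight vector of weight $\lambda$. Let $\mu,\nu$ be nonzero weights of $W$ with $\mu\pm\nu$ positive. The map $C_{e_\mu,v}$ annihilates $e_{\pm\nu}$ and sends $e_{-\mu}$ to $(\lambda+\mu,\mu)v$. For any $C$ with $Ce_{\pm\nu}=0$ and $Ce_{-\mu}=v$, the definition of $d$ gives
\begin{equation}
dC(e_{-\mu},e_{-\nu},e_\nu)=(\lambda+\mu,\nu)\,v\,.
\label{dhw}
\end{equation}
Consequently
\begin{equation}
(\lambda+\mu,\mu)\,(\lambda+\mu,\nu)=0\,.
\label{hw}
\end{equation}
We evaluate this with (\ref{wts}), and check in each case that the solutions obey (\ref{Pf}).

In the orthogonal case write $\lambda=\sum l_i\epsilon_i$. Taking $\mu=\epsilon_1$ gives $(l_1+1)l_j=0$ for $j>1$, so $\lambda=k\epsilon_1$. The rotation generators on polynomials satisfy $L_{[ab}L_{cd]}=0$, which is (\ref{Pf}).

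In the unitary case put $\lambda_i=(\lambda,\epsilon_i)$. Dominance means that each $\lambda_i-\lambda_{i+1}$ is a non-negative even integer, and (\ref{hw}) reads $(\lambda_i+1)(\lambda_j-1)=0$ for $i<j$. The solutions are $(2k+1,1,\dots,1)$ and $(-1,\dots,-1,-2k-1)$, the highest weights of ${\cal P}_k$ and ${\cal P}_k^*$. With $\rho_{ij}=\rho(e_{-j},e_i)$, equation (\ref{Pf}) becomes
\[
\tfrac12\{\rho_{ij},\rho_{kl}\}-\tfrac12\{\rho_{il},\rho_{kj}\}=\delta_{ij}\delta_{kl}-\delta_{il}\delta_{kj}\,.
\]
For $\rho_{ij}=2z_i\partial_j+\delta_{ij}$ this holds, because $\frac12\{\rho_{ij},\rho_{kl}\}-\delta_{ij}\delta_{kl}$ is symmetric in $j,l$. By transposition it holds for the dual. The contraction $i=j$, $k=l$ expresses the square of the central generator $\sum\rho_{ii}$ through the Casimir operator of $\mathfrak{sl}_m$. The eigenvalues $\pm(2k+m)$ of this generator are nonzero, so it is diagonalizable. Hence every $\pi$ obeying (\ref{Pf}) is completely reducible.

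In the symplectic case write $\lambda=p\,\delta+\sum l_i\epsilon_i$, and order the weights by $\delta>\epsilon_1>\dots>\epsilon_m>0$. Take $\nu=\delta-\epsilon_1$, and let $\mu=\delta\pm\epsilon_i$ be any other positive weight. Then $(\lambda+\mu,\nu)<0$, so $1-p\pm2l_i=0$. This forces $p=1$ and all $l_i=0$. For the converse, embed $W$ in the symplectic system of rank $m+1$. Its orthogonal complement consists of doublets, and for $u$ in this complement the invariance of the larger four-form under $T(t,u)$ gives $dC_{t,u}=0$.

For $D(\alpha)$ take $\mu=\delta_++\delta_-$ and $\nu=\delta_+-\delta_-$. The two factors in (\ref{hw}) are $\frac12[(1+\alpha)d_+\pm(1-\alpha)d_-]$, as in (\ref{list}). The condition is sufficient, since (\ref{Pf}) has only one component, which is a Casimir operator.

For $G_2$ and $Spin(7)$ take $\mu$ to be the highest weight of $W$. Then $(\lambda+\mu,\mu)>0$, so $\lambda+\mu$ is orthogonal to all $\nu\ne\pm\mu$. This is impossible, since these weights span the weight space.

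\paragraph{The remaining components:}
We return to an arbitrary solution of (\ref{Q1})--(\ref{Q5}). By the Levi decomposition, $\mfg=\mfs\ltimes\mfk$, where $\mfs$ maps isomorphically onto $[\mfh,\mfh]$, and $\mfk$ is the sum of the radical and the other simple factors. The ideal $\mfk$ contains every element with $A=0$. It commutes with $\mfs$ on any completely reducible $\mfg$-module. We choose (\ref{split}) to be $\mfs$-invariant, so that all components of $\phi$ are $\mfs$-invariant. Note that $\mfs W=W$.

Let $Z(x,y)$ be the action on $U$ of the $\mfk$-component of $\Theta(x,y)$. On a completely reducible subquotient of $U$ it commutes with $\mfs$, so it is an invariant two-form on $W$ with operator values. Such a form exists only for the unitary type, where it is proportional to the central part of $T$. Thus $\rho=\pi\circ T$ on every such subquotient, and all composition factors of $U$ belong to (\ref{list}).

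One consequence will be used below. If $r=4$ and $b$ is definite, then $\mfs$ is compact and preserves a four-dimensional positive subspace of $U$. For $\alpha\ne0$ all constituents have the same ratio $d_+/d_-\ne1$. The only real module of dimension four with this property is $(2,1)+(2,1)$, up to exchanging the factors. Hence
\begin{equation}
\alpha\in\{0,-\tfrac13,-3\}\qquad\mbox{for definite $b$}\,.
\label{alpha}
\end{equation}

\medskip\noindent\emph{The shape of $f$ and $F$.}
Let $I$ be a maximal $\mfg$-invariant null subspace of $U$, so that $\dim I\le8-r$. Let $I^*$ be an $\mfs$-invariant null complement of $I^\perp$. For $r\ge5$, every nontrivial $\mfs$-module has dimension greater than $8-r$. Together with (\ref{list}), this leaves three cases:
\begin{itemize}
\item[(i)] $I$ consists of $\mfs$-singlets, or is zero;
\item[(ii)] $r=4$, $\alpha=0$ and $I\cong W$;
\item[(iii)] $r=4$, $\alpha\ne0$, $I$ consists of modules $(d,1)$ with $2\le d\le4$, and $U$ of modules $(kd,k)$.
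\end{itemize}
We claim that in each case
\begin{equation}
f_x\in\Lambda^2I\wedge I^\perp\,,\qquad F\in\Lambda^4I\,.
\label{shape}
\end{equation}

By maximality, every submodule of $U'=I^\perp/I$ is nondegenerate. So $U'$ is completely reducible, and $f_x(u)$ commutes with $\mfs$ on it:
\begin{equation}
f_x(u,Xv,w)+f_x(u,v,Xw)=0\qquad\mbox{for }X\in\mfs\,,\ v,w\in I^\perp\,.
\label{comm}
\end{equation}
If also $u\in I^\perp$, the three cyclic versions of (\ref{comm}) show that each term vanishes separately. Invariance then gives $f_{Xx}(u,v,w)=0$, so $f$ vanishes on $I^\perp$. For general $u$, invariance and (\ref{comm}) show that $f_x(u,v,w)$ is an invariant pairing of $x\in W$ with $u\in U/I^\perp$.

In cases (i) and (iii) there is no such pairing. Moreover, $W\otimes\Lambda^2I^*$ has no constituent in common with $I$ or $I^*$. Hence $f_x\in\Lambda^2I\wedge U_1$, where $U_1\subset I^\perp$ is the sum of the constituents of $U$ that occur in $W\otimes\Lambda^2I^*$.

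In case (ii), $f_x(u)$ commutes with $\mfs$ on the irreducible module $I$, and so acts there as a scalar. This scalar is zero, because $f_x(u,v,u)=0$. It follows that $f_x=j(x)\wedge K$ modulo $\Lambda^2I\wedge I^\perp$, where $j:W\to I$ is the isomorphism and $K\in\Lambda^2U'$. Now (\ref{Q2}) for $\Theta(x,u)$ reads
\begin{equation}
f_x(u)\cdot f_y=F(C_{x,u}y)\,.
\label{N2}
\end{equation}
For $u\in I^\perp$ its left side is $j(y)\wedge j(x)\wedge K^2u$ modulo $\Lambda^3I$. Taking $y=x$ shows that $F(u)\in\Lambda^3I$ for all $u\in I^\perp$. Taking $x,y$ independent then gives $K^2=0$. Since $U'$ is definite in this case, $K=0$.

This proves the first half of (\ref{shape}). The left side of (\ref{N2}) now lies in $\Lambda^3I$ for every $u$, and $y=x$ gives the second half. It also shows that $f$ determines $F$.

\medskip\noindent\emph{The possible $f$.}
In case (i), $f$ has the form given in (b). If $f\ne0$, then $\dim I\ge2$ and $r\le6$, so the type is orthogonal, or unitary with $m=3$. We exclude the latter.

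For the unitary type put $Y=\sum_i\Theta(e_{-i},e_i)$. It commutes with $\mfs$, and has eigenvalues $\pm(m-2)$ on $W$ and $\pm(2k+m)$ on the factors ${\cal P}_k,{\cal P}_k^*$. For $m=3$ and $f\neq0$ we have $\dim I=2$ and $F=0$, so $f$ is $Y$-invariant by (\ref{Q2}). The eigenvalues on $W$ and $U_1$ are $\pm1$ and $\pm5$. Hence $Y$ has a nonzero real eigenvalue on the real line $\Lambda^2I$. For $U(p,q)$ this is impossible, because $iY$ is real. For $GL(3,\R)$ the generalized eigenspace of $Y$ with eigenvalue $5$ would be a real null space of dimension at least three, whereas $8-r=2$. So $f=0$.

In case (ii) we use the following fact. The constituents of $\Lambda^2W$ occur in $W\otimes{\cal H}_k$ only for $k=1$, as the antisymmetric maps $K:W\to W$. On these $d$ is injective, since
\begin{equation}
dK(x,y,z)=2\cyc b(Kz,x)\,y\,.
\label{dK}
\end{equation}
For $u,v\in I^*$ let $Cz=f_z(u)v$. By (\ref{Q4}), $dC=F(u,v)\xi$, which vanishes modulo $I$. By (\ref{dK}), $C$ itself vanishes modulo $I$. Hence $f_x\in\Lambda^3I$ and $F=0$. Then $dC=0$ exactly, and (\ref{dK}) applied to $I$ gives $f=0$.

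In case (iii), $f\ne0$ requires a constituent $(2d,2)$ in $U'$. Lorentzian $b$ admits no modules at all for $\alpha\ne0$. For split $b$, a noncompact generator of the second $SL(2,\R)$ would have a null eigenspace of dimension at least $2d\ge4$ in $U'$, which has at most two positive directions. So $b$ is definite, $I=(2,1)+(2,1)$, and $\alpha$ is $-\frac13$ or $-3$ by (\ref{alpha}). Since $U$ contains no $(2,2)$, we have $\xi=0$. By (\ref{Q4}), the maps $Cz=f_z(u)v$ then obey $dC=0$. For $u\in I^*$ and $v\in U_{(4,2)}$ they lie in the highest constituent $(3,2)$ of $W\otimes I$. For $\alpha=-3$ the factor in (\ref{dhw}) equals $-4$, so $d$ is injective on this constituent and $f=0$. This leaves (c).

\medskip\noindent\emph{The tensor $\rho$.}
Suppose first that $f=0$, so that also $F=0$. The operators $\rho(x,y)$ then span the image of $\mfg$ in $\mathfrak{so}(U)$. By (\ref{Q3}), $\rho(\ker T)$ commutes with them, and hence with $\mfs$. Since $\ker T\subset\Lambda^2W$ contains no singlets, $\rho(\ker T)=0$. Thus $\rho=\pi\circ T$, and $\pi$ is a representation by (\ref{Q3}).

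If $f\ne0$, then $T$ is invertible. So $Z(x,y)$ lies in the span of the $f_x(u)$ and $F(u,v)$, which is contained in $I\wedge U_1+\Lambda^2I$. For (b) this space contains no constituent of $\Lambda^2W$, and $Z=0$. For (c) such constituents occur only in the abelian algebra $\Lambda^2I$. The $\mfk$-component of $\Theta(x,y)$ has $A=C=0$ in this case, so (\ref{Q3}) gives $[Z(x,y),\rho(z,t)]=0$. Hence $Z$ commutes with $\mfs$, and vanishes. In all cases $\rho=\pi\circ T$, and $\pi$ is a direct sum of modules from (\ref{list}).

\medskip\noindent\emph{The tensors $\xi$ and $\tau$.}
For the unitary type, the semisimple part of $Y$ preserves $\Theta$, commutes with $\mfs$, and agrees with $Y$ on the subquotients $W$ and $U$. We choose (\ref{split}) invariant under it as well. This does not alter $\rho$, because $f=F=0$. Now $\xi$ and $\tau$ are $\mfh$-invariant for every type, and (\ref{Q4}) requires $dC=0$ for $C=\xi(x,y,\cdot)$.

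The space $\Lambda^3W$ shares no constituent with (\ref{list}) for the symplectic type, for $D(\alpha)$, or for the orthogonal type with $r\ge5$. For the orthogonal type with $r=4$ it is ${\cal H}_1$, but then $\xi=0$ by (\ref{dK}). For the unitary type the eigenvalues of $Y$ allow only $k=m-3$. If $m=4$, then $\xi(e_{-i},e_{-j},e_{-l})$ is proportional to $\epsilon_{ijlp}z_p$. In this normalization $C=\xi(e_{-1},e_{-2},\cdot)$ has $dC(e_{-3},e_1,e_{-4})=-4z_1\ne0$. The same holds for the dual module, so $\xi=0$. If $m=3$, then $\xi$ is as in (d).

For $r=4$, $\tau$ is necessarily as in (a). For $r\ge5$ the only $\mfh$-invariant four-forms are $\tau=c\,\psi$. By (\ref{T}), equation (\ref{Q5}) for $\Theta(x,y)$ becomes
\begin{equation}
-c\,(x\wedge y)\cdot\psi=\xi\wedge\xi(x,y,\cdot)\,.
\label{tau}
\end{equation}
A nonzero $\psi$ is not $\mathfrak{so}(W)$-invariant, so $\xi=0$ implies $\tau=0$. For $m=3$, equation (\ref{psiU}) gives
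\begin{equation}
(e_{\pm1}\wedge e_{\pm2})\cdot\psi=2\,\Omega_\pm\wedge e_{\mp3}\,.
\label{Om}
\end{equation}
Thus (\ref{tau}) for $(x,y)=(e_{\pm1},e_{\pm2})$ is equivalent to $-2c=\ip{u_+}{u_-}$. For $(x,y)=(e_{-j},e_i)$ both sides vanish. This gives (d), and shows that there are no other solutions.

\paragraph{Consistency of the gaugings:}
It remains to verify (\ref{Q1})--(\ref{Q5}) for the tensors listed. They are all $\mfh$-invariant, and $dC_{x,u}=0$ by (\ref{Pf}). The component $E$ of $\Theta(Sx,y)$ lies in $\mfh$. So does that of $\Theta(u,v)$, because it is orthogonal to $\ker T$. Both therefore annihilate $\psi$. This proves consistency for $f=F=\xi=\tau=0$. It also covers (a), since four-forms in four dimensions are $\mathfrak{so}(W)$-invariant.

For (b) and (c), invariance takes care of $\Theta(x,y)$. The shape (\ref{shape}) implies (\ref{Q1}), and it implies (\ref{Q2}) for $\Theta(u,v)$. By the invariance of $f$, equation (\ref{Q3}) for $\Theta(z,w)$ and equation (\ref{Q4}) for $\Theta(u,v)$ both reduce to
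\begin{equation}
\cyc f_x(\rho(y,z)w)+f_{\psi(x,y)z}(w)=0\,.
\label{N1}
\end{equation}
Equation (\ref{Q3}) for $\Theta(u,v)$ follows from (\ref{N2}): contract with $v$, symmetrize under $(x,u)\leftrightarrow(y,v)$, and use the invariance of $F$. So only (\ref{N2}) and (\ref{N1}) need to be checked.

For (b), equation (\ref{N1}) follows from $\cyc(y\wedge z)x=0$. Furthermore
\[
f_x(u)\cdot f_y=-b(x,y)\sum_{i,j}G_{ij}\,\sigma_j\wedge\sigma_iu=b(x,y)\,F(u)\,.
\]
This is (\ref{N2}), because $\rho(y,x)u$ is orthogonal to $I$.

For (c), consider the operator $M:x\otimes u\mapsto C_{x,u}$ on $W\otimes U$. It is the identity plus the mixed term of the Casimir operator defined by (\ref{wts}). That Casimir operator has the value $\frac12\sum_\pm(1\pm\alpha)(d_\pm^2-1)$ on $(d_+,d_-)$. On the constituent $(d_++a_+,d_-+a_-)$ of $W\otimes(d_+,d_-)$, where $a_+$ and $a_-$ are signs, we therefore have
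\[
M=\tfrac12\left[a_+(1+\alpha)d_++a_-(1-\alpha)d_-\right].
\]
The maps $Cz=f_z(u)v$ lie in $(3,2)\subset W\otimes(2,1)$ and $(3,1)\subset W\otimes(4,2)$. For $\alpha=-\frac13$ the eigenvalues of $M$ on these are $\frac43$ and $-\frac83$. So $C$ is in the image of $M$ and $dC=0$, which is (\ref{N1}).

Both sides of (\ref{N2}) vanish for $u\in I^\perp$, so we regard them as maps $W\otimes I^*\to W\otimes\Lambda^3I$. Both vanish on the constituents $(1,2)$. For the right side this holds because $M=0$ there, and for the left side because $I\otimes(4,2)$ contains no $(1,2)$. Both maps also commute with the second $SU(2)$ that acts on $I$ and $I^*$ and commutes with $\mfs$, since it fixes the triplet in $\Lambda^2I$. Under this $SU(2)$ and $\mfs$ together, the $(3,2)$ parts of source and target are absolutely irreducible. The two maps are therefore proportional, and (\ref{N2}) holds for exactly one $F\in\Lambda^4I$.

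For (d), equation (\ref{Q5}) for $\Theta(x,y)$ was solved above. The map $\xi(e_{-1},e_{-2},\cdot)$ equals $\frac12C_{e_3,u_+}$, so (\ref{Q4}) holds. The generator $\Theta(e_{-3},u)$ has
\[
E=\ip{u_+}{u}\,e_1\wedge e_2\,,\qquad\ip{u_+}{Cz}=2\ip{u_+}{u}\,b(e_{-3},z)\,,\qquad\ip{u_-}{Cz}=0\,,
\]
so that (\ref{Q5}) reduces to (\ref{Om}). The other generators follow by permuting the indices and exchanging $e_i\leftrightarrow e_{-i}$, $u_+\leftrightarrow u_-$. This completes the proof of the second result.

\bigskip

The gaugings not classified here act non-completely reducibly on $V$, and have either $r\le3$, or $r=4$ and $\alpha^2=1$. For $r=0$ they are metric 3-Lie algebras, for which a recursive description is given in \cite{FO}. For $r=1$ every metric Lie algebra of signature $(7,n-1)$ gives a solution, with $f$ its structure constants and $F=0$, so a complete list would have to include a classification of these algebras. For $r=3$ the condition (\ref{Pf}) is empty, and every orthogonal representation of $SO(3)$ or $SO(2,1)$ of signature $(5,n-3)$ can be coupled. It would be interesting to know whether the unitary, symplectic and $Spin(7)$ theories in (\ref{R4}), whose compact forms act transitively on $S^5$ or $S^7$, arise from reductions on these spheres.

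\end{document}
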